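\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\vs}{\varsigma}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Triangular embeddings of Rota-Baxter ASI bialgebras]
{Triangular embeddings, Lagrangian ideals and $\cO$-operators for Rota-Baxter ASI bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bai, Guo and Ma construct Rota-Baxter antisymmetric infinitesimal (ASI) bialgebras from $\cO$-operators, through antisymmetric solutions of an associative Yang-Baxter equation. We study the converse. In characteristic zero, the finite-dimensional Rota-Baxter ASI bialgebras are exactly the structures induced by antisymmetric $\cO$-operators on possibly infinite-dimensional Rota-Baxter Frobenius algebras. Over any field, every ASI bialgebra of dimension $n$ embeds in a triangular one of dimension at most $2(n+1)^3+n$. The proof uses a canonical Lagrangian ideal in the double, together with a semi-direct product construction that works for arbitrary Rota-Baxter operators. For general operators the finite-dimensional converse fails in every weight, even when the double has a Lagrangian ideal stable under the operator.
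\end{abstract}

\keywords{Rota-Baxter algebra; antisymmetric infinitesimal bialgebra; associative Yang-Baxter equation; $\cO$-operator; Lagrangian ideal}

\maketitle
\tableofcontents

\section{Introduction}
This paper proves converses to the construction of Rota-Baxter ASI bialgebras from $\cO$-operators, and finds obstructions to stronger ones.

\subsection{ASI bialgebras and the associative Yang-Baxter equation}
Antisymmetric infinitesimal (ASI) bialgebras play for associative algebras the role that Drinfeld's Lie bialgebras play for Lie algebras. They were studied by Zhelyabin~\cite{Zh1}, Aguiar~\cite{Ag2} and Bai~\cite{Bai}. The basic examples are the triangular ones, whose coproduct is defined by an antisymmetric solution of the associative Yang-Baxter equation (AYBE).

Bai, Guo and Ma~\cite{BGM} added a compatible pair of Rota-Baxter operators $P,Q$ to this theory. Their main construction~\cite[Theorem 4.21]{BGM} starts from an $\cO$-operator $T:V\to A$ on a Rota-Baxter algebra. Under admissibility conditions, it shows that $T-\sigma(T)$ solves the admissible AYBE in $A\ltimes V^*$, and so defines a triangular Rota-Baxter ASI bialgebra. Analogues are known for Lie algebras~\cite{BGLM}, derivations~\cite{LLB}, averaging operators~\cite{HC} and Rota-Baxter systems~\cite{ZLM}. Non-antisymmetric solutions are treated in~\cite{BGN,SW}.

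\subsection{The converse problem}
These constructions lead from antisymmetric solutions to bialgebras. We ask whether every bialgebra is reached, as a sub-bialgebra. The closest result we know is~\cite[Theorem 4.6]{BGM}, which embeds every Rota-Baxter ASI bialgebra in its double. The solution used there is far from antisymmetric, since $r+\sigma(r)$ is nondegenerate. Our answers are as follows.
\begin{enumerate}
\item In characteristic zero, every finite-dimensional Rota-Baxter ASI bialgebra, of any weight, is induced by an antisymmetric $\cO$-operator on an algebra of polynomials (Theorem~\ref{thm:oop}). This adds a fourth condition to the three equivalent ones in~\cite[Theorem 3.13]{BGM}.
\item Over any field, \emph{every finite-dimensional ASI bialgebra is a sub-bialgebra of a finite-dimensional triangular one} (Theorem~\ref{thm:main}). So the converse holds in finite dimensions when $P=Q$ is scalar. This is our main result.
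\item For arbitrary $P,Q$, a cohomological condition on the double gives an embedding in a finite-dimensional triangular semi-direct product (Theorem~\ref{thm:embed}). The tensors $T-\sigma(T)$ appear as a special case.
\item For arbitrary $P,Q$, the finite-dimensional converse is false. The double must have a Lagrangian Rota-Baxter ideal (Proposition~\ref{pro:nec}). In characteristic zero and in every weight, this is still not enough (Theorem~\ref{thm:counter}).
\end{enumerate}
We do not obtain an intrinsic condition that is both necessary and sufficient for a finite-dimensional embedding with arbitrary $P,Q$.

\subsection{Outline of the paper}
The diagram shows how the results fit together.
\[
\xymatrix@C=2.4pc{
\txt{ASI\\ bialgebras}\ar@{=>}[r]^-{\S\ref{sec:asi}}&
\txt{Lagrangian ideal\\ with a primitive}\ar@{=>}[r]^-{\S\ref{sec:semi}}&
\txt{sub-bialgebras of\\ triangular ones}\ar@{=>}[d]^{\S\ref{sec:obs}}\ar@{=>}[dl]\\
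\txt{antisymmetric\\ $\cO$-operators}\ar@{<=>}[r]^-{\S\ref{sec:oop}}&
\txt{Rota-Baxter\\ ASI bialgebras}&
\txt{Lagrangian\\ Rota-Baxter ideal}}
\]
Section~\ref{sec:oop} recalls what we need from~\cite{BGM} and proves the characterization by $\cO$-operators. Section~\ref{sec:semi} gives the semi-direct product construction. In Section~\ref{sec:asi} we show that its hypotheses always hold in the absence of operators. The key fact is that the double of every ASI bialgebra has a Lagrangian ideal (Theorem~\ref{thm:ideal}). Section~\ref{sec:obs} treats the obstructions.

\smallskip\noindent
{\bf Notations:} We fix a field $K$ and a weight $\lambda\in K$. Algebras are associative and need not be unital. Spaces are finite dimensional, except where allowed otherwise in Section~\ref{ss:char}. We write $\sigma$ for the flip of tensor factors, and $A^\sharp=K1\oplus A$ for $A$ with a unit adjoined. A subspace is {\bf Lagrangian} if it equals its orthogonal complement.

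\section{Rota-Baxter ASI bialgebras and antisymmetric $\cO$-operators}\label{sec:oop}
In this section, we describe triangular bialgebras by Lagrangian subalgebras. We then characterize all Rota-Baxter ASI bialgebras by $\cO$-operators.

\subsection{Doubles and triangular bialgebras}
\begin{defi}
An {\bf admissible algebra} is an algebra $B$ with linear operators $P,Q$ such that, for $a,b\in B$,
\begin{align*}
P(a)P(b)&=P\big(P(a)b+aP(b)+\lambda ab\big),\\
Q(aP(b))&=Q(a)P(b)+Q(Q(a)b)+\lambda Q(a)b,\\
Q(P(a)b)&=P(a)Q(b)+Q(aQ(b))+\lambda aQ(b).
\end{align*}
The first identity says that $P$ is a {\bf Rota-Baxter operator} of weight $\lambda$. Homomorphisms of admissible algebras commute with both operators.
\end{defi}
In every term $a$ stands to the left of $b$. Hence matrices over an admissible algebra, with the entrywise operators, form an admissible algebra.

A {\bf Rota-Baxter ASI bialgebra} $(A,\cdot,\Delta,P,Q)$ is an ASI bialgebra $(A,\cdot,\Delta)$ for which $(A,P,Q)$ and $(A^*,Q^*,P^*)$ are admissible algebras, where $A^*$ has the product $\Delta^*$ \cite[Proposition 2.14]{BGM}. The case $P=Q=0$ is that of ASI bialgebras. We use the axioms only through Theorem~\ref{thm:BGM}(a) below. A {\bf sub-bialgebra} is a subalgebra and subcoalgebra stable under $P$ and $Q$.

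On $A\oplus A^*$ we use the form $\fB(a+f,a'+f')=f(a')+f'(a)$. A form is invariant if $\fB(xy,z)=\fB(x,yz)$. In the semi-direct product $B\ltimes B^*$ we have $B^*B^*=0$, $(b\xi)(b')=\xi(b'b)$ and $(\xi b)(b')=\xi(bb')$.

For $r=\sum_ia_i\ot b_i\in B\ot B$, put
\[
r(\xi)=\sum_i\xi(a_i)b_i,\qquad \Delta_r(a)=\sum_i(a_i\ot ab_i-a_ia\ot b_i).
\]
The AYBE is $r_{12}r_{13}+r_{13}r_{23}-r_{23}r_{12}=0$. An antisymmetric solution solves the {\bf admissible AYBE} if also $(P\ot\id-\id\ot Q)(r)=0$.

\begin{thm}[{\cite[2.10, 2.11, 3.9, 3.13, 4.11, 4.12]{BGM}}]\label{thm:BGM}\
\begin{enumerate}
\item $(A,\cdot,\Delta,P,Q)$ is a Rota-Baxter ASI bialgebra if and only if the products of $A$ and $A^*$ extend to an associative product on $D=A\oplus A^*$ for which $\fB$ is invariant and $\cP=P+Q^*$ is a Rota-Baxter operator.
\item A Rota-Baxter algebra with a nondegenerate symmetric invariant form is admissible, with the adjoint of the Rota-Baxter operator as its second operator.
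\item If $(B,P,Q)$ is admissible, so is $(B\ltimes B^*,P+Q^*,Q+P^*)$.
\item An antisymmetric $r\in B\ot B$ solves the AYBE if and only if $r(\xi)r(\eta)=r\big(r(\xi)\eta+\xi r(\eta)\big)$ for all $\xi,\eta\in B^*$. It solves the admissible AYBE if and only if moreover $Pr=rQ^*$. In that case, if $(B,P,Q)$ is admissible, then $(B,\cdot,\Delta_r,P,Q)$ is a Rota-Baxter ASI bialgebra.
\end{enumerate}
\end{thm}

The product in (a) is unique, by invariance. We call $(D,\cP,\fB)$ the {\bf double} of $A$. The adjoint of $\cP$ is $\cQ=Q+P^*$, and $x=x_++x_-$ denotes the decomposition along $A\oplus A^*$. The Rota-Baxter ASI bialgebras in (d) are called {\bf triangular}.

\begin{lem}\label{lem:graph}
The map $r\mapsto L_r=\{r(\xi)+\xi\mid\xi\in B^*\}$ is a bijection from the antisymmetric solutions of the AYBE in $B$ to the Lagrangian subalgebras of $B\ltimes B^*$ complementary to $B$. The projection $L_r\to B^*$ carries the product to $\Delta_r^*$. The solution is admissible if and only if $L_r$ is stable under $P+Q^*$.
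\end{lem}
\begin{proof}
The Lagrangian complements of $B$ are the graphs of antisymmetric maps. We have
\[
(r(\xi)+\xi)(r(\eta)+\eta)=r(\xi)r(\eta)+\big(r(\xi)\eta+\xi r(\eta)\big).
\]
By antisymmetry, $\langle\Delta_r(a),\xi\ot\eta\rangle=\eta(a\,r(\xi))+\xi(r(\eta)a)$, which is the value at $a$ of the last bracket. Now apply Theorem~\ref{thm:BGM}(d).
\end{proof}

\begin{rmk}\label{rk:limit}
The tensors $T-\sigma(T)$ alone do not give a converse. In $B=A'\ltimes V^*$ they satisfy $\Delta(B)\subseteq V^*\ot B+B\ot V^*$. A semisimple subalgebra meets the square-zero ideal $V^*$ trivially. So if it is a sub-bialgebra, its coproduct is zero. This excludes the ASI bialgebra of Example~\ref{ex:M2}.
\end{rmk}

\subsection{A characterization by $\cO$-operators}\label{ss:char}
We first record the usual reduction to a sub-bialgebra, in a form that allows infinite dimensions.

\begin{lem}\label{lem:red}
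Let $M$ be an algebra of any dimension with a nondegenerate symmetric invariant form $\fB$ and a Rota-Baxter operator $\cP$. Suppose $M=B\oplus L$, where $B$ and $L$ are isotropic $\cP$-stable subalgebras. Let $A\subseteq B$ be a finite-dimensional $\cP$-stable subalgebra such that $L_0=L\cap A^\perp$ is a $\cP$-stable ideal of $L$.

Then $Z=A\oplus L$ is a subalgebra and $L_0=Z^\perp$ is an ideal of $Z$. The quotient $Z/L_0$ is the double of a Rota-Baxter ASI bialgebra structure on $A$, with dual Rota-Baxter algebra $L/L_0\cong A^*$.
\end{lem}
\begin{proof}
The pairing of $B$ with $L$ is nondegenerate and $A$ is finite dimensional. Hence $L/L_0\cong A^*$, $Z^\perp=L_0$ and $L_0^\perp=Z$.

Let $a,a'\in A$, $l\in L$ and $l_0\in L_0$. Then $\fB(al_0,a')=\fB(l_0,a'a)=0$ and $\fB(al_0,l)=\fB(a,l_0l)=0$. So $al_0\in L_0$, and likewise $l_0a\in L_0$. Thus $ZL_0+L_0Z\subseteq L_0$. By invariance $ZZ\subseteq L_0^\perp=Z$. The last claim follows from Theorem~\ref{thm:BGM}(a).
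\end{proof}

Let $(B,P_B)$ be a Rota-Baxter algebra with a symmetric invariant form $(\,,)$. An {\bf antisymmetric $\cO$-operator} on $B$ is a linear map $T:B\to B$ with
\[
T(b)T(b')=T\big(T(b)b'+bT(b')\big),\qquad TP_B=P_BT,\qquad (Tb,b')=-(b,Tb').
\]
The first two conditions define an $\cO$-operator for the adjoint representation in the sense of~\cite[Definition 4.17]{BGM}. Write $b\circ b'=T(b)b'+bT(b')$.

\begin{thm}\label{thm:oop}
Let $K$ have characteristic zero. Let $A$ be a finite-dimensional algebra with linear maps $\Delta:A\to A\ot A$ and $P,Q:A\to A$. The following conditions are equivalent.
\begin{enumerate}
\item $(A,\cdot,\Delta,P,Q)$ is a Rota-Baxter ASI bialgebra.
\item $A$ is a subalgebra of a Rota-Baxter algebra $(B,P_B)$, possibly infinite dimensional, which has a nondegenerate symmetric invariant form $(\,,)$ and an antisymmetric $\cO$-operator $T$ such that $P_B|_A=P$ and
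\begin{equation}\label{eq:induce}
(a,P_Bb)=(Qa,b),\qquad (a,b\circ b')=(\Delta(a),b\ot b')
\end{equation}
for all $a\in A$ and $b,b'\in B$.
\end{enumerate}
\end{thm}
\begin{proof}
(a)$\Rightarrow$(b). Let $B=D[t]$, with $P_B=\cP$ acting on coefficients and $(b,b')=\int_0^1\fB(b(t),b'(t))\,dt$. The form is nondegenerate because the Hilbert matrices are invertible. Embed $A$ as constant polynomials. The first equation of~\eqref{eq:induce} is then clear.

Since $D=A\oplus A^*$, differentiation is a bijection onto $B$ from the subalgebra
\[
F=\{y\in D[t]\mid y(0)\in A,\ y(1)\in A^*\}.
\]
Its inverse is $T(b)=\int_0^tb-\big(\int_0^1b\big)_+$. It commutes with $P_B$, because $F$ is $P_B$-stable.

Let $y=T(b)$ and $y'=T(b')$. Then $yy'\in F$ has derivative $b\circ b'$, so $yy'=T(b\circ b')$. Also $(y,b')+(b,y')=\fB(y,y')|_0^1=0$. Finally $(a,b)=\fB(a,y(1))$ for $a\in A$, so
\[
(a,b\circ b')=\fB(a,y(1)y'(1))=\langle\Delta(a),y(1)\ot y'(1)\rangle=(\Delta(a),b\ot b').
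\]

(b)$\Rightarrow$(a). Let $M=B[\ep]/(\ep^2)$. Give it the operator $P_B$ on coefficients and the form $\fB(b+\ep c,b'+\ep c')=(b,c')+(c,b')$. Then $L=\{T(b)+\ep b\}$ is an isotropic stable subalgebra complementary to $B$, and $L\cong(B,\circ)$. By~\eqref{eq:induce}, the restriction map $L\to A^*$ carries the product to $\Delta^*$ and $P_B$ to $Q^*$. So its kernel is a stable ideal, and Lemma~\ref{lem:red} applies.
\end{proof}

\begin{rmk}
The operator $T$ is a continuous version of the familiar $r$-matrices on powers of a bialgebra, which depend only on the order of the two indices; compare~\cite{FR}. If $B$ in (b) is finite dimensional, then $T$ is an antisymmetric solution $r$ of the admissible AYBE, and~\eqref{eq:induce} says that $A$ is a sub-bialgebra of $(B,\Delta_r)$. The rest of the paper concerns finite-dimensional embeddings.
\end{rmk}

\section{Lagrangian ideals and the admissible AYBE in semi-direct products}\label{sec:semi}
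In this section, we attach a cocycle to a Lagrangian ideal of the double. From a suitable primitive of this cocycle we build a triangular embedding. The field, the weight and the operators are arbitrary.

\subsection{Cocycles and primitives}
Let $(D,\cP)$ be a Rota-Baxter algebra with a nondegenerate symmetric invariant form $\fB$, and let $\cQ$ be the adjoint of $\cP$.

\begin{defi}
A {\bf Lagrangian Rota-Baxter ideal} of $D$ is a $\cP$-stable ideal $J$ with $J=J^\perp$.
\end{defi}
Such an ideal is $\cQ$-stable. It has square zero, since $\fB(JJ,D)=\fB(J,JD)=0$. So $E=D/J$ is an admissible algebra. We write $P,Q$ for its operators and $\bar d$ for the class of $d\in D$.

Fix an isotropic complement $S$ of $J$, with the corresponding section $s:E\to S$. For $x,y,z\in E$ put
\[
\theta(x,y,z)=\fB(s(x)s(y),s(z)),\qquad\theta'(x,y)=\fB(\cP s(x),s(y)).
\]
The form $\theta$ is the cyclic cocycle that presents $D$ as a $T^*$-extension in the sense of Bordemann~\cite{Bo}. For an antisymmetric bilinear form $\omega$ on an algebra, write
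\[
d\omega(c,c',c'')=\omega(cc',c'')+\omega(c'c'',c)+\omega(c''c,c').
\]

\begin{defi}
Let $\pi:C\to E$ be a homomorphism of admissible algebras. A {\bf primitive} for $\pi$ is an antisymmetric bilinear form $\omega$ on $C$ with
\[
d\omega=\pi^*\theta,\qquad \omega(Pc,c')-\omega(c,Qc')=\theta'(\pi c,\pi c').
\]
\end{defi}

Let $C\times_ED=\{(c,d)\mid\pi c=\bar d\}$. For any antisymmetric $\omega$, define $j_\omega:C\times_ED\to C\ltimes C^*$ by
\[
j_\omega(c,d)=c+\kappa(c,d),\qquad\kappa(c,d)(c')=\fB(d,s\pi c')-\omega(c,c').
\]

\begin{lem}\label{lem:prim}\
\begin{enumerate}
\item We have $\fB(j_\omega(c,d),j_\omega(c',d'))=\fB(d,d')$. If $\pi$ is surjective, then $j_\omega$ is injective.
\item If $\omega$ is a primitive, then $j_\omega$ is an algebra homomorphism and $j_\omega(Pc,\cP d)=(P+Q^*)j_\omega(c,d)$.
\item If $\Lambda\subseteq D$ is a Lagrangian $\cP$-stable subalgebra, then the inclusion of its image $\bar\Lambda$ in $E$ has a primitive.
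\end{enumerate}
\end{lem}
\begin{proof}
Put $x=\pi c$ and $d=s(x)+m$ with $m\in J$, and similarly for primed letters.

(a) Since $S$ and $J$ are isotropic,
\begin{equation}\label{eq:polar}
\fB(d,d')=\fB(d,s\bar d')+\fB(d',s\bar d).
\end{equation}
This gives the first claim. If $\pi$ is surjective and $j_\omega(c,d)=0$, then $c=0$. So $d$ lies in $J$ and is orthogonal to $S$, whence $d=0$.

(b) We have $\fB(m\,s(x'),s(x''))=\fB(m,s(x'x''))=\fB(d,s(x'x''))$. Treating $s(x)m'$ and $\cP m$ in the same way, we get
\begin{align*}
\fB(dd',s(x''))&=\theta(x,x',x'')+\fB(d,s(x'x''))+\fB(d',s(x''x)),\\
\fB(\cP d,s(x'))&=\theta'(x,x')+\fB(d,s(Qx')).
\end{align*}
Therefore
\begin{align*}
\kappa(cc',dd')(c'')-\kappa(c,d)(c'c'')-\kappa(c',d')(c''c)&=(\pi^*\theta-d\omega)(c,c',c''),\\
\kappa(Pc,\cP d)(c')-\kappa(c,d)(Qc')&=\theta'(x,x')-\omega(Pc,c')+\omega(c,Qc').
\end{align*}
The vanishing of the left sides is the assertion.

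(c) The subalgebra $\Lambda=\Lambda^\perp$ is also $\cQ$-stable. For $d,d'\in\Lambda$ put $\omega(\bar d,\bar d')=\fB(d,s\bar d')$. If $d\in\Lambda\cap J$, this equals $\fB(d,d')=0$, so $\omega$ is well defined. It is antisymmetric by~\eqref{eq:polar}. Now $\kappa(\bar d,d)=0$ for all $d\in\Lambda$, and the last two formulas in (b) show that $\omega$ is a primitive.
\end{proof}

\subsection{The embedding in a semi-direct product}\label{ss:embed}
Now let $D$ be the double of a Rota-Baxter ASI bialgebra $A$ of dimension $n$, and let $J$ be a Lagrangian Rota-Baxter ideal. Write $G$ and $H$ for the images of $A$ and $A^*$ in $E$, so that $E=G+H$.

Choose a complement $U$ of $A\cap J$ in $A$, and take $S=U\oplus(U^\perp\cap A^*)$. This space is isotropic of dimension $n$. If $u+f\in S\cap J$, then $f$ is orthogonal to both $U$ and $A\cap J$. So $f=0$, and then $u=0$. Thus $S$ is a complement of $J$. Since $s(G)=U\subseteq A$,
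\begin{equation}\label{eq:vanish}
\theta\text{ and }\theta'\text{ vanish on }G.
\end{equation}

\begin{thm}\label{thm:embed}
Suppose there are homomorphisms of admissible algebras $\vs:G\to C$ and $\pi:C\to E$ such that $\pi$ is surjective, $\pi\vs$ is the inclusion, and $\pi$ has a primitive. Make $V=C$ a bimodule over $C\times G$ by $(c,g)v=cv$ and $v(c,g)=v\vs(g)$.

Then there is an antisymmetric solution $r$ of the admissible AYBE in
\[
B=(C\times G)\ltimes V^*
\]
such that $A$ embeds as a sub-bialgebra in the triangular Rota-Baxter ASI bialgebra $(B,\Delta_r)$. Here the two operators of $B$ are $P,Q$ on $C\times G$ and $Q^*,P^*$ on $V^*$.
\end{thm}
\begin{proof}
Identify $b=(c,g,\xi)\in B$ with the matrix $\left(\begin{smallmatrix}c&0\\ \xi&\vs g\end{smallmatrix}\right)$ over $C\ltimes C^*$. By Theorem~\ref{thm:BGM}(c), $B$ is admissible. Put
\[
\delta(b)=c-\vs g,\qquad\eta(b,b')=\xi(\delta b')-\xi'(\delta b).
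\]
Since $\delta(bb')=c\,\delta b'+\delta b\,\vs g'$, we have
\[
\eta(bb',b'')=\xi(c'\,\delta b'')+\xi'(\delta b''\,\vs g)-\xi''(c\,\delta b')-\xi''(\delta b\,\vs g').
\]
In the cyclic sum, the first terms cancel the third and the second cancel the fourth. So $d\eta=0$. Also $\eta(Pb,b')=\eta(b,Qb')$. Let $\omega$ be a primitive for $\pi$. By~\eqref{eq:vanish},
\[
\Omega(b,b')=\omega(c,c')-\omega(\vs g,\vs g')+\eta(b,b')
\]
is a primitive for the surjection $B\to E$, $b\mapsto\pi c$. By Lemma~\ref{lem:prim}, the map $j=j_\Omega:B\times_ED\to B\ltimes B^*$ is an injective homomorphism that respects the forms and the Rota-Baxter operators.

We determine when $j(b,d)\in B$. The condition is $\Omega(b,b')=\fB(d,s\pi c')$ for all $b'$. Varying $\xi'$, $c'$ and $g'$ in turn, it becomes
\[
c=\vs g,\qquad\xi(c')=\fB(d,s\pi c')-\omega(\vs g,c'),\qquad\fB(d,s(G))=0.
\]
The first equation gives $\bar d=g\in G$, so $d=a+m$ with $a\in A$ and $m\in J$. The third says $m\perp U$. As $m\perp A\cap J$ in any case, it is equivalent to $m\in A^\perp=A$. Conversely, each $d\in A$ determines a unique solution $b=\iota(d)$. Thus
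\begin{equation}\label{eq:graph}
j^{-1}(B)=\{(\iota(a),a)\mid a\in A\},\qquad j(\iota(a),a)=\iota(a).
\end{equation}
This set is a stable subalgebra and $j$ is injective. So $\iota:A\to B$ is an injective algebra homomorphism commuting with $P$.

Let $L=j(B\times_EA^*)$. It is an isotropic subalgebra, stable under $P+Q^*$, of dimension $(\dim B-n)+n=\dim B$. By~\eqref{eq:graph} it meets $B$ trivially. Lemma~\ref{lem:graph} gives $L=L_r$ for an antisymmetric solution $r$ of the admissible AYBE.

Finally, $\fB(\iota(a),j(b,f))=f(a)$ for $(b,f)\in B\times_EA^*$. Hence the transpose of $\iota$ is the map $B^*\cong L\to A^*$, $j(b,f)\mapsto f$. This is a homomorphism of Rota-Baxter algebras. So $\iota$ preserves the coproducts and commutes with $Q$.
\end{proof}

\begin{cor}\label{cor:split}
If $J$ has a complement in $D$ that is a Lagrangian $\cP$-stable subalgebra, then $A$ embeds in a triangular Rota-Baxter ASI bialgebra of dimension at most $3n$.
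\end{cor}
\begin{proof}
By Lemma~\ref{lem:prim}(c), we may take $C=E$ and $\pi=\id$.
\end{proof}

\begin{ex}
Let an admissible algebra $E$ be the direct sum of subalgebras $G$ and $H$, each stable under both operators. Then $D=E\ltimes E^*$ is the double of $A=G\oplus G^\perp$, with $A^*=H\oplus H^\perp$, where $\perp$ denotes the annihilator in $E^*$. Take $J=E^*$, $U=G$, $C=E$ and $\omega=0$. Define $T:V\to E\times G$ by $T(h-g)=(h,g)$.

For $b=(h,g,\xi)$ and $d=h+m\in A^*$, the functional $\kappa(b,d)$ has $V$-component $v=h-g$. Its other component $\zeta\in(E\times G)^*$ satisfies $T^*\zeta=-\xi$. So $r(v+\zeta)=T(v)-T^*(\zeta)$, that is, $r=T-\sigma(T)$. This is the solution of~\cite[Theorem 4.21]{BGM} for the $\cO$-operator $T$.
\end{ex}

\section{Triangular embeddings of all ASI bialgebras}\label{sec:asi}
In this section, we verify the hypotheses of Theorem~\ref{thm:embed} for an arbitrary ASI bialgebra $A$, with all operators equal to zero.

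\subsection{The canonical Lagrangian ideal}
Define linear maps $\mu:A^\sharp\ot A^*\to D$ and $\Phi:A^\sharp\ot A^*\to\mathrm{Hom}(A^\sharp,A)$ by
\[
\mu(a\ot f)=af,\qquad\Phi(a\ot f)(y)=a\,(fy)_+.
\]
Note that $\Phi(w)(1)=0$ for all $w$.

\begin{thm}\label{thm:ideal}
For every ASI bialgebra $A$, the space $J=\mu(\ker\Phi)$ is a Lagrangian ideal of the double $D$.
\end{thm}
\begin{proof}
Let $a,a'\in A^\sharp$ and $f,f'\in A^*$. Invariance and symmetry give $\fB(af,a'f')=\fB(fa',f'a)$. Using $\fB(x,y)=\fB(x,y_+)+\fB(x_+,y)$, we obtain
\begin{equation}\label{eq:key}
\fB(af,a'f')=\fB\big(f,\Phi(a'\ot f')(a)\big)+\fB\big(f',\Phi(a\ot f)(a')\big).
\end{equation}
By bilinearity, $J\subseteq J^\perp$.

Conversely, let $x\in J^\perp$. The functional $w\mapsto\fB(x,\mu(w))$ vanishes on $\ker\Phi$, so it factors through $w\mapsto\Phi(w)|_A\in\mathrm{End}(A)$. Hence there is $w_0=\sum_ja_j\ot f_j\in A\ot A^*$ with
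\[
\fB(x,af)=\sum_j\fB\big(f_j,\Phi(a\ot f)(a_j)\big),\quad\forall a\in A^\sharp,\ f\in A^*.
\]
Put $f_0=x-\mu(w_0)$. By~\eqref{eq:key},
\[
\fB(f_0,af)=-\fB(f,\Phi(w_0)(a)).
\]
Taking $a=1$ shows that $f_0\in(A^*)^\perp=A^*$. The left side then equals $\fB(f_0a,f)=\fB(f,\Phi(1\ot f_0)(a))$. So $w_0+1\ot f_0\in\ker\Phi$, and $x=\mu(w_0+1\ot f_0)\in J$. Thus $J=J^\perp$.

Clearly $AJ\subseteq J$. For $f'\in A^*$, define
\[
f'\cdot(a\ot f)=(f'a)_+\ot f+1\ot(f'a)_-f.
\]
Then $\mu(f'\cdot w)=f'\mu(w)$. Since $A$ and $A^*$ are subalgebras,
\[
\Phi(f'\cdot(a\ot f))(y)=(f'a)_+(fy)_++\big((f'a)_-(fy)_+\big)_+=\big(f'\,\Phi(a\ot f)(y)\big)_+.
\]
So $f'$ preserves $\ker\Phi$, and $J$ is a left ideal. By invariance, $J=J^\perp$ is also a right ideal.
\end{proof}

\begin{rmk}
So the double always has a square-zero ideal of half its dimension. The Lie analogue is false, since the standard structure on $\mathfrak{sl}_2(\mathbb C)$ has a semisimple double. Earlier signs of such rigidity are Mudrov's observations on associative Manin triples~\cite{Mu} and Zhelyabin's triangularity theorem for semisimple Jordan algebras~\cite{Zh2}. The space $A^\sharp\ot A^*$ is part of Aguiar's double of an infinitesimal bialgebra~\cite{Ag1}.
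\end{rmk}

\subsection{A primitive on a matrix algebra}
The next construction was suggested by a theorem of Land and Tamme~\cite{LT}. They repair the failure of excision for a pullback of rings by a ring structure on a tensor product. We do not use their theorem. We keep the notation of Section~\ref{ss:embed}.

\begin{pro}\label{pro:cover}
Let $J$ be any Lagrangian ideal in the double of an ASI bialgebra of dimension $n$. There is a surjective algebra homomorphism $\pi:C\to E$ that has a section over $G$ and a primitive, with $\dim C\le(n+1)^3$.
\end{pro}
\begin{proof}
We first adjoin a unit. Let $D'=K1\oplus D\oplus K\zeta$, where $1$ is the unit, $\zeta$ annihilates $D\oplus K\zeta$, and the product of $x,y\in D$ is $xy+\fB(x,y)\zeta$. This algebra is associative because $\fB$ is invariant. The coefficient of $\zeta$ in a product extends $\fB$ to a nondegenerate symmetric invariant form on $D'$.

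The subalgebras $A^\sharp$ and $(A^*)^\sharp$ of $D'$ are Lagrangian. The ideal $J\oplus K\zeta$ is Lagrangian, with quotient $E^\sharp$ and isotropic complement $K1\oplus S$. Its cocycle extends $\theta$, and we again call it $\theta$. It vanishes on $G^\sharp$, since $s(G^\sharp)\subseteq A^\sharp$.

Let $g_1,\dots,g_k$ be a basis of $G$ and put $m=k+1$. Give $M_m(D')$ the form $\sum_{i,j}\fB(X_{ij},Y_{ji})$. The Lagrangian ideal $M_m(J\oplus K\zeta)$ has quotient $M_m(E^\sharp)$ and cocycle
\[
\theta_m(X,Y,Z)=\sum_{i,j,l}\theta(X_{ij},Y_{jl},Z_{li}).
\]

The free right $E^\sharp$-module $W=G^\sharp\ot E^\sharp$ has the two bases
\[
\alpha=(g_1\ot1,\dots,g_k\ot1,\,1\ot1),\qquad\beta=(\partial g_1,\dots,\partial g_k,\,1\ot1),
\]
where $\partial g=g\ot1-1\ot g$. The transition matrix $u$ is unitriangular, so it lifts to an invertible $\tilde u\in M_m(D')$. Conjugation preserves the form, so $\Lambda=\tilde u^{-1}M_m((A^*)^\sharp)\tilde u$ is a Lagrangian subalgebra. Its image $\bar\Lambda=u^{-1}M_m(H^\sharp)u$ consists of the $\beta$-matrices of those endomorphisms of $W$ whose $\alpha$-matrix has entries in $H^\sharp$. By Lemma~\ref{lem:prim}(c), there is an antisymmetric form $\omega$ on $\bar\Lambda$ with $d\omega=\theta_m$.

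Let $C$ be the subalgebra of all $X\in\bar\Lambda$ of the shape
\[
X=\begin{pmatrix}X'&*\\0&\pi(X)\end{pmatrix},\qquad X'\in M_k(G^\sharp),\quad\pi(X)\in E.
\]
On $C$, the form $\theta_m$ is the sum of the contributions of the two diagonal blocks. The first contribution is zero because $\theta$ vanishes on $G^\sharp$. So $\omega|_C$ is a primitive for $\pi$. Also $\dim C\le m^2\dim H^\sharp\le(n+1)^3$.

For $g\in G$, let $\vs(g)$ be left multiplication by $g$ on the first factor of $W$. Its $\alpha$-matrix has entries in $K1$, and
\[
\vs(g)(\partial g_i)=\partial(gg_i)-(\partial g)g_i,\qquad\vs(g)(1\ot1)=\partial g+(1\ot1)g.
\]
So $\vs:G\to C$ is a homomorphism with $\pi\vs(g)=g$.

For $h\in H$, choose decompositions $hg_i=g_i'+h_i'$ with $g_i'\in G$ and $h_i'\in H$. Define an endomorphism of $W$ by
\[
\hat h(g_i\ot1)=g_i'\ot1+1\ot h_i',\qquad\hat h(1\ot1)=1\ot h.
\]
Its $\alpha$-matrix has entries in $H^\sharp$, and $\hat h(\partial g_i)=\partial g_i'$. So $\hat h\in C$ and $\pi(\hat h)=h$. Since $E=G+H$, the map $\pi$ is surjective.
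\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $K$ be any field. Let $A$ be an algebra of dimension $n$ with a linear map $\Delta:A\to A\ot A$. The following conditions are equivalent.
\begin{enumerate}
\item $(A,\cdot,\Delta)$ is an ASI bialgebra.
\item $A$ is a subalgebra of an algebra $B$ with $\dim B\le2(n+1)^3+n$, and $\Delta=\Delta_r|_A$ for an antisymmetric solution $r$ of the AYBE in $B$.
\end{enumerate}
Moreover, for $c\in\{0,-\lambda\}$, every Rota-Baxter ASI bialgebra of dimension $n$ with $P=Q=c\,\id$ embeds in a triangular Rota-Baxter ASI bialgebra satisfying the same bound.
\end{thm}
\begin{proof}
A sub-bialgebra of an ASI bialgebra is an ASI bialgebra, so (b) implies (a). Assume (a). Theorem~\ref{thm:ideal} and Proposition~\ref{pro:cover} supply the hypotheses of Theorem~\ref{thm:embed}. This gives (b), with $\dim B=2\dim C+\dim G$.

For the last statement, put $P=Q=c\,\id$ on $B$. This makes $B$ admissible, and $(P\ot\id-\id\ot Q)(r)=0$.
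\end{proof}

\section{Obstructions for general Rota-Baxter operators}\label{sec:obs}
In this section, we show that Theorem~\ref{thm:main} does not extend to arbitrary operators. In particular, the algebra $B$ in Theorem~\ref{thm:oop} cannot always be finite dimensional.

\subsection{Necessary conditions}
\begin{pro}\label{pro:nec}
Let $A$, with double $D$, be a sub-bialgebra of a Rota-Baxter ASI bialgebra $B$. Suppose that the coproduct of $B$ is $\Delta_r$ for an antisymmetric solution $r$ of the AYBE.
\begin{enumerate}
\item There are a finite-dimensional Rota-Baxter algebra $Z$ containing $(A,P)$, a surjective Rota-Baxter homomorphism $p:Z\to D$ that is the identity on $A$, and a bilinear form $h$ on $Z$, such that $h(A,Z)=0$ and
\[
h(xy,z)=h(x,yz)+h(y,zx),\qquad h(x,y)+h(y,x)=\fB(px,py).
\]
\item If $r$ solves the admissible AYBE, then $D$ has a Lagrangian Rota-Baxter ideal.
\end{enumerate}
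\end{pro}
\begin{proof}
By Lemma~\ref{lem:graph}, the double of $B$ is the algebra $B\ltimes B^*=B\oplus L_r$. Lemma~\ref{lem:red} gives $Z=A\oplus L_r$ and $p:Z\to Z/L_0=D$.

(a) Let $\partial$ be the projection of $B\ltimes B^*$ onto $B^*$ along $B$. It is a derivation that vanishes on $A$. So $h(x,y)=\fB(\partial x,y)$ has the stated properties.

(b) In this case the Rota-Baxter operator of the double is $P+Q^*$ on $B\ltimes B^*$, and it preserves the Lagrangian ideal $B^*$. So $J=p(Z\cap B^*)$ is a stable ideal of $D$. Since $(Z\cap B^*)^\perp=L_0+B^*$, we get $J^\perp=p(Z\cap(L_0+B^*))=J$.
\end{proof}

\begin{ex}\label{ex:M2}
Let $A=M_2(K)$ with the nonzero coproduct $\Delta_r$, where $r=e_{11}\ot e_{12}-e_{12}\ot e_{11}$ is the standard rank two solution of the AYBE. Let $\lambda\ne0$, $P=-\lambda\,\id$ and $Q=0$. Then $\cP(x)=-\lambda x_+$ is a Rota-Baxter operator, so $A$ is a Rota-Baxter ASI bialgebra.

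A Lagrangian Rota-Baxter ideal would split as $J=(J\cap A)\oplus(J\cap A^*)$. As $A$ is simple, $J\cap A=0$, so $J=A^*$. Then $A^*$ has zero product, a contradiction. Hence $A$ embeds in no triangular Rota-Baxter ASI bialgebra.
\end{ex}

\subsection{A second obstruction}
Let $K$ have characteristic zero. For a nonzero integer $d$, put $\chi(d)=1/d$ if $\lambda=0$, and $\chi(d)=\lambda/(2^d-1)$ otherwise. Then
\begin{equation}\label{eq:chi}
\chi(d)+\chi(-d)+\lambda=0,\qquad\chi(d)\chi(d')=\chi(d+d')\big(\chi(d)+\chi(d')+\lambda\big),
\end{equation}
where $d+d'\neq0$ in the second equation. We need a standard type of eigenspace argument.

\begin{lem}\label{lem:eigen}
Let $(Z,P)$ be a finite-dimensional Rota-Baxter algebra, and let $Z_d$ be the generalized eigenspace of $P$ for $\chi(d)$. Then $Z_dZ_{-d}=0$, and $Z_dZ_{d'}\subseteq Z_{d+d'}$ if $d+d'\ne0$.
\end{lem}
\begin{proof}
On $Z_d\ot Z_{d'}$, the operators $X=P\ot P$ and $Y=P\ot\id+\id\ot P+\lambda$ commute, and $X$ is invertible. The multiplication map $\mu$ satisfies $\mu X=P\mu Y$.

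If $d+d'=0$, then $Y$ is nilpotent by~\eqref{eq:chi}. So $\mu=P^k\mu(YX^{-1})^k=0$ for large $k$. Otherwise $Y$ is invertible and $P\mu=\mu XY^{-1}$. The only eigenvalue of $XY^{-1}$ is $\chi(d+d')$, which gives the inclusion.
\end{proof}

\begin{thm}\label{thm:counter}
Let $K$ have characteristic zero. For every $\lambda\in K$, there is a finite-dimensional Rota-Baxter ASI bialgebra $A$ of weight $\lambda$ with the following properties.
\begin{enumerate}
\item The double of $A$ has a Lagrangian Rota-Baxter ideal.
\item $A$ is not a sub-bialgebra of any finite-dimensional Rota-Baxter ASI bialgebra whose coproduct is defined by an antisymmetric solution of the AYBE, admissible or not.
\end{enumerate}
\end{thm}
\begin{proof}
We construct the double from two factors.

\emph{Step 1: the first factor.} Let $E_0=M_2(K)\times K$, with the trace $\tau(y,c)=\mathrm{tr}(y)+c$. It is the direct sum of the subalgebras
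\[
G_0=K1+K(e_{12},0),\qquad H_0=\{(y,0)\mid y\text{ lower triangular}\}.
\]
On $D_0=E_0[\ep]/(\ep^2)$, let $\fB(x,y)$ be the coefficient of $\ep$ in $\tau(xy)$. Then $D_0^+=G_0+\ep G_0^\perp$ and $D_0^-=H_0+\ep H_0^\perp$ are complementary Lagrangian subalgebras, where $\perp$ refers to $\tau$. Put
\[
z=\ep(I_2,-2),\qquad w=(e_{12},0),\qquad f=(e_{21},0).
\]
Then $1,z,w\in D_0^+$ and $f,zf\in D_0^-$. The element $z$ is central and $z^2=0$. The element $wf=(e_{11},0)$ is idempotent, and $\fB(wf,z)=1$. The first factor is $M_6(D_0)$, with the form $\sum\fB(X_{ij},Y_{ji})$.

\emph{Step 2: the second factor.} Let $N$ be the algebra whose basis is the set of words
\[
u_i,\quad v_j,\quad x,\quad u_ix,\quad xv_j\quad(1\le i,j\le4),\qquad u_ixv_j\quad(i\ne j).
\]
The product is concatenation when the result is in this list, and zero otherwise. Let $N^+$ be spanned by the $u_i$ and $v_j$, and $N^-$ by the other words. Both are subalgebras.

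Grade $N$ by $\deg u_i=i$, $\deg x=1$ and $\deg v_j=-1-j$. No basis word has degree zero. By~\eqref{eq:chi}, multiplication by $\chi(d)$ in degree $d$ is a Rota-Baxter operator $P_N$. The second factor is $N\ltimes N^*$.

\emph{Step 3: the bialgebra.} Divide $6\times6$ matrices into blocks of sizes $1,2,2,1$. Let $\psi(u_i)$ have the row $\rho_i$ in block $(1,2)$, let $\psi(x)$ have $fI_2$ in block $(2,3)$, and let $\psi(v_i)$ have the column $\gamma_i$ in block $(3,4)$. All other blocks are zero, and
\[
\begin{array}{c|cccc}
i&1&2&3&4\\ \hline
\rho_i&(1,0)&(0,1)&(1,-1)&(z,-1)\\
\gamma_i^{\,t}&(0,1)&(1,0)&(1,1)&(1,z)
\end{array}
\]
These entries are central and $\rho_i\gamma_i=0$. So $\psi$ extends to a homomorphism $N\to M_6(D_0)$. The entries of $\psi(N^+)$ lie in $K1+Kz$, and those of $\psi(N^-)$ lie in $Kf+Kzf$. Hence $\psi(N^\pm)\subseteq M_6(D_0^\pm)$.

Let $D=(N\ltimes N^*)\times M_6(D_0)$, with the sum of the two forms. It has the complementary Lagrangian subalgebras
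\[
D^\pm=\big(N^\pm\oplus(N^\pm)^\perp\big)\times M_6(D_0^\pm),
\]
where $(N^\pm)^\perp\subseteq N^*$ are the annihilators. Let $q:D\to N$ be the projection, and define $\nu:N\to D$ by $\nu(v)=(v,\psi(v))$. Both maps are homomorphisms and $q\nu=\id$. Therefore $\cP=\nu P_Nq$ is a Rota-Baxter operator on $D$, and it preserves $D^\pm$.

By Theorem~\ref{thm:BGM}(a), $D$ is the double of a Rota-Baxter ASI bialgebra $A=D^+$. The Lagrangian ideal $N^*\times M_6(\ep E_0)$ is annihilated by $\cP$. This proves (a).

\emph{Step 4: there is no embedding.} Suppose that (b) fails, and take $Z,p,h$ from Proposition~\ref{pro:nec}(a). The element $\nu(x)\in D$ is an eigenvector for $\chi(1)$, so it lifts to some $\tilde x\in Z_1$. The elements $\nu(u_i)$ and $\nu(v_i)$ of $A\subseteq Z$ lie in $Z_i$ and $Z_{-1-i}$. By Lemma~\ref{lem:eigen},
\begin{equation}\label{eq:forced}
\nu(u_i)\,\tilde x\,\nu(v_i)=0,\qquad1\le i\le4.
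\end{equation}

The matrix units $\mathbf e_{kl}$ of $M_6(D_0)$ lie in $A$. Identify $D_0$ with the corner $\mathbf e_{11}D\mathbf e_{11}$, so that $z,w\in A$. For $k,l\in\{1,2\}$ put $x_{kl}=\mathbf e_{1,k+1}\,\tilde x\,\mathbf e_{l+3,1}\in Z$. Multiplying~\eqref{eq:forced} by $\mathbf e_{11}$ on the left and by $\mathbf e_{61}$ on the right gives $\rho_i\,(x_{kl})\,\gamma_i=0$. For $i=1,2,3,4$ in turn, we obtain
\[
x_{12}=0,\qquad x_{21}=0,\qquad x_{11}=x_{22},\qquad zx_{11}=x_{11}z.
\]
So $wx_{11}$ commutes with $z$. Its image $p(wx_{11})$ is the idempotent $wf$.

Since $Z$ is finite dimensional, there is a polynomial $F$ with $F(0)=0$ and $F(1)=1$ such that $y=F(wx_{11})$ is idempotent. Then $yz=zy$ and $p(y)=wf$. For every $c\in Z$,
\[
h(y,c)=h(yy,c)=h(y,yc)+h(y,cy).
\]
Taking $c=yz$ gives $h(y,yz)=0$. Taking $c=z$ then gives $h(y,z)=0$. Also $h(z,y)=0$, because $z\in A$. This contradicts $h(y,z)+h(z,y)=\fB(wf,z)=1$.
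\end{proof}

\begin{rmk}
By Theorem~\ref{thm:main}, the ASI bialgebra underlying this example does embed in triangular ones. What fails is the extension of $P$ and $Q$ to any of them. We do not know whether a Lagrangian Rota-Baxter ideal suffices when all eigenvalues of $\cP$ lie in $\{0,-\lambda\}$. We also do not know whether the cubic bound in Theorem~\ref{thm:main} can be lowered.
\end{rmk}

\end{document}
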